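# Testing Circuits with Modular Gates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that $\mathrm{poly}(s,q,1/\epsilon)$ queries suffice to test whether a function $f:\{0,1\}^n\to\{0,1\}$ is computed by a circuit with $s$ unbounded fan-in AND, OR and $\mathrm{MOD}_q$ gates. The tester is non-adaptive, its query complexity is independent of $n$, and it works for every modulus $q$ and every prescribed depth. Earlier circuit testers rely on approximation by juntas, which fails as soon as one modular gate is allowed.

The result follows from a general theorem on classes of functions of $k$ linear forms modulo $q$. For $q=2$ and classes of polynomial description length, the theorem improves the $2^{O(k)}$ query bound of Gopalan et al. [GOS+11] to $\mathrm{poly}(k)$. The main ingredient is a way to simulate queries to the hidden linear forms. Their values cannot in general be recovered with few queries. We show that they can be recovered modulo a random subgroup, and that the function is almost invariant under this subgroup.

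## 1 Introduction

**Background and motivation.** A tester for a class $\mathcal C$ of Boolean functions has black-box access to $f:\{0,1\}^n\to\{0,1\}$. With probability at least $2/3$, it must accept if $f\in\mathcal C$ and reject if $f$ is *$\epsilon$-far* from $\mathcal C$. The latter means that $f$ differs from each member of $\mathcal C$ on more than an $\epsilon$ fraction of inputs. A basic goal is to determine which models of computation can be tested with a number of queries that is polynomial in the size of the model and independent of $n$.

The main general tool is "testing by implicit learning," due to Diakonikolas et al. [DLM+07]. It gives $\mathrm{poly}(s,1/\epsilon)$-query testers for size-$s$ decision trees, DNFs, sparse polynomials, and circuits of unbounded fan-in AND and OR gates. Later work improved the number of queries [CGM11, Bsh20] and, for sparse polynomials, the running time [DLM+08]. See [CPPS26] for a recent overview. All of these testers use the fact that the functions in question are close to *juntas*, functions of few variables.

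Modular gates are the standard next addition to AND and OR, and they lead to the circuit class ACC. They fall outside this theory, since a single parity gate can be far from every junta. For parity there is a partial substitute. Gopalan et al. [GOS+11] test subclasses of the functions of $k$ parities with $2^{O(k)}\mathrm{poly}(1/\epsilon)$ queries, and Wimmer and Yoshida [WY13] give testers for linear isomorphism whose cost depends on the spectral norm. Both costs can be exponential in the circuit size, as they are for the inner product function.

For other moduli even this route is unavailable. A tester may query only Boolean points, and these form a $(2/q)^n$ fraction of $\mathbb Z_q^n$. A linear form can be tested on the cube when the oracle returns its value [BSS20, ASS23]. A circuit, however, returns one bit that depends on many forms.

**Our result: testing circuits with modular gates.** A *$q$-circuit* consists of unbounded fan-in AND, OR and $\mathrm{MOD}_q$ gates. A $\mathrm{MOD}_q$ gate outputs 1 when the number of true incoming wires, reduced modulo $q$, lies in a set $S\subseteq\mathbb Z_q$ attached to the gate. Gates for all divisors of $q$ are thus included. A wire carries a constant, a variable or the output of an earlier gate, possibly negated. Parallel wires are allowed.[^1] The *size* is the number of gates, and the *depth* is the largest number of gates on a path.

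[^1]: So a modular gate may have arbitrary coefficients. Restricting coefficients can make testing hard: recognizing linear functions on $GF(3)^n$ with coefficients in $\{0,1\}$ takes $\Omega(\sqrt n)$ queries [Gol10].

**Theorem 1.** *For all $q\ge2$, $s\ge d\ge1$ and $\epsilon\in(0,1)$, the class of functions computed by $q$-circuits of size at most $s$ and depth at most $d$ has a non-adaptive tester that makes $\mathrm{poly}(s,q,1/\epsilon)$ queries.*

Taking $d=s$ removes the depth restriction. In that case $\Omega(s/\log^2s)$ queries are necessary for fixed $q$ (Appendix D), so the dependence on $s$ is optimal up to a polynomial. To our knowledge, no $\mathrm{poly}(s,1/\epsilon)$ bound was known for any modulus.

We derive Theorem 1 from a more general statement. Let $G=\mathbb Z_q^k$, and let $\Gamma$ be a nonempty set of functions $\gamma:\{0,1\}^t\times G\to\{0,1\}$. Define $\mathcal C(\Gamma)$ to be the class of all functions
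$$f(x)=\gamma\Big(\xi_1(x),\dots,\xi_t(x),\ a_0+\sum_{i=1}^n x_ia_i\Big),\tag{1}$$
where $\gamma\in\Gamma$, each $\xi_j$ is a constant or a variable, and $a_0,\dots,a_n\in G$.

**Theorem 2.** *There is a non-adaptive algorithm that makes $\mathrm{poly}(q,k,t,1/\epsilon)\cdot(1+\log|\Gamma|)$ queries, accepts each $f\in\mathcal C(\Gamma)$ with probability at least $0.98$, and rejects each $f$ that is $\epsilon$-far from $\mathcal C(\Gamma)$ with probability at least $0.99$. Each individual query is uniformly distributed in $\{0,1\}^n$.*

Some dependence on $\Gamma$ is needed, since testing the class of all functions of $k$ parities takes $\Omega(2^{k/2})$ queries [GOS+11]. Theorem 2 also has the following consequences.

**Corollary 1.** *Each of the following classes is testable with $\mathrm{poly}(s,q,1/\epsilon)$ non-adaptive queries, where $q=2$ in items 2–4:*

1. *size-$s$ decision trees, branching programs, or formulas that read $\mathrm{MOD}_q$ gates of the input in place of variables;*
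2. *functions of multiplicative complexity at most $s$, that is, with $s$ binary AND gates and any number of XOR and NOT gates;*
3. *$s$-term DNFs of parities;*
4. *sums of $s$ products of affine forms over $GF(2)$.*

**Techniques.** A proper learning algorithm yields a tester [GGR98], but learning the coefficients in (1) requires $\Omega(n)$ queries. Testers for juntas avoid a dependence on $n$ by partitioning the variables into random blocks [FKR+04]. Each relevant variable then has a block to itself, and its value can be read without finding its name [DLM+07]. A linear form may involve every variable of every block, so a block's contribution is a group element that no single variable determines.

**Current approach.** We use the blocks to measure one another. Fix a random string $y$, and consider the strings obtained by complementing some of its blocks. After a few exceptional variables are set aside, the linear forms are nearly uniform on a subgroup $K\le G$ over these strings. Their values on all these strings are specified by two group elements per block. Given this short description, we can place any assignment in one block, vary the others, and see which shift of the outer function appears. This simulates a query to the contribution of that block. Three difficulties remain.

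First, the outer function may have *approximate periods*: shifts that change it on too few inputs to be noticed. These need not form a subgroup. We sample characters from the Fourier spectrum of the outer function and take their common kernel $N$, in the manner of Simon's algorithm [Sim97]. Any given approximate period is likely to lie in $N$, and shifting by a random element of $N$ has little effect. Modulo $N$, the simulated answers are therefore exactly correct with high probability.

Second, a block may contain an exceptional variable, and the shifts that can be noticed may depend on its value. We measure both the assignment and its complement, which exposes both values. Complementing a block to control an unidentified variable is a device from [DLM+08].

Third, we do not know the short description. We make the queries independent of it, and then try every description against the same answers. This is the conversion of proof-oblivious proofs of proximity into testers due to Gur and Rothblum [GR15].

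**Organization.** Section 2 fixes notation. Section 3 states two structural theorems, and Section 4 gives the tester and outlines its analysis. The structural theorems, completeness and soundness are proved in Appendices A, B and C. Appendix D derives Theorem 1 and Corollary 1.

## 2 Preliminaries and Background

**Notation:** We write $\log$ for the base-2 logarithm and $\bar x$ for the complement of $x$. The operations $\oplus$ and $\wedge$ act coordinatewise. The string $z[b\leftarrow\beta]$ is $z$ with coordinate $b$ replaced by $\beta$. Random choices are uniform unless stated otherwise. For a subgroup $K\le G$, a *$K$-sum* is a map $x\mapsto\sum_i x_ia_i$ with all $a_i\in K$. Every character of $K$ takes values among the $q$-th roots of unity.

**Parameters:** Throughout, we set
$$\lambda=\lceil k\log q\rceil,\qquad L=8q^2\lambda,\qquad M=t+\lambda L,\qquad m=1024M^2,\qquad \delta=\epsilon/40,$$
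$$T=\Big\lceil\frac{12\lambda}{\delta}\Big\rceil,\qquad \rho=\frac{\delta}{100q^3Tm},\qquad R=\Big\lceil\frac2\rho\ln\frac{160\,qm2^\lambda}{\delta}\Big\rceil.$$
Since $|G|\le2^\lambda$, every subgroup of $G$ has a generating set of size at most $\lambda$.

**Random partitions:** A random partition $I_1,\dots,I_m$ places each $i\in[n]$ in an independent uniform block. For $y\in\{0,1\}^n$ and $\sigma\in\{0,1\}^m$, let $y^\sigma$ be the result of complementing $y$ on every block $I_b$ with $\sigma_b=1$.

**Definition 1.** *A* core function *is a function $g:\{0,1\}^m\times G\to\{0,1\}$ of the form*
$$g(z,u)=\gamma\Big(\zeta_1(z),\dots,\zeta_t(z),\ c_0+\sum_{b=1}^m z_bc_b+u\Big),$$
*where $\gamma\in\Gamma$, each $\zeta_j$ is a constant or a coordinate of $z$, and $c_0,\dots,c_m\in G$.*

Substituting into this formula gives the following closure property.

**Fact 1.** *Let $g$ be a core function, let each of $\xi_1,\dots,\xi_m$ be a constant or a variable, let $A$ be a $G$-sum, and let $h\in G$. Then $x\mapsto g(\xi_1(x),\dots,\xi_m(x),A(x)+h)$ belongs to $\mathcal C(\Gamma)$.*

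### 2.1 Background on homomorphism testing

We use the following standard form of the Blum–Luby–Rubinfeld theorem.

**Fact 2 ([BLR93]; see [Gol17, Chapter 2]).** *Let $X,Y$ be finite abelian groups and let $\phi:X\to Y$. If $\Pr_{a,b}[\phi(a)+\phi(b)\ne\phi(a+b)]\le\eta<1/6$, then $\phi$ differs from some homomorphism on at most a $2\eta$ fraction of $X$.*

## 3 On random partitions and approximate periods

Our first structural theorem separates a function in $\mathcal C(\Gamma)$ into a few exceptional variables and a well-distributed sum. Its last item says that the sum remains well distributed when we only complement whole blocks, even if one block is left out.

**Theorem 3.** *Let $f$ be as in (1). There is a set $J\subseteq[n]$ with $|J|\le M$ for which the following holds. Let $K$ be the subgroup generated by $\{a_i:i\notin J\}$. For a random partition and a random $y\in\{0,1\}^n$, put*
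$$B=\{b:I_b\cap J\neq\emptyset\},\qquad A_b(x)=\sum_{i\in I_b\setminus J}x_ia_i,\qquad A=\sum_bA_b.$$
*Then with probability at least $0.99$:*

1. *Each block $I_b$ with $b\in B$ contains exactly one element $j(b)$ of $J$. Put $z_b(x)=x_{j(b)}$ for $b\in B$, and $z_b(x)=0$ otherwise. Then $f(x)=g(z(x),A(x))$ for a core function $g$ that ignores the coordinates $z_b$ with $b\notin B$.*
2. *For random $x$, the pair $\big((z_b(x))_{b\in B},A(x)\big)$ takes each value in $\{0,1\}^B\times K$ with at most $3/2$ times its uniform probability.*
3. *For every $b\in[m]$ and random $\sigma$, the pair $\big((z_{b'}(y^\sigma))_{b'\in B\setminus\{b\}},\ \sum_{b'\ne b}A_{b'}(y^\sigma)\big)$ takes each value in $\{0,1\}^{B\setminus\{b\}}\times K$ with at least half its uniform probability.*

For a core function $g$, a subgroup $K\le G$ and $v\in K$, define
$$\|v\|=\Pr_{z\in\{0,1\}^m,\ w\in K}[g(z,w)\ne g(z,w+v)].$$
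Then $\|-v\|=\|v\|$ and $\|v+v'\|\le\|v\|+\|v'\|$. The approximate periods are the elements for which $\|v\|$ is small. Our second theorem replaces them with a subgroup.

**Theorem 4.** *For every $g$ and $K$ there is a distribution over subgroups $N\le K$ such that:*

1. *$\Pr_N[v\notin N]\le Tq^2\|v\|/4$ for every $v\in K$;*
2. *$\mathbb E_N\,\mathbb E_{h\in N}\|h\|\le\lambda/(2T)$.*

These bounds depend only logarithmically on $|K|$. This is what keeps the query complexity polynomial when $K$ is exponentially large.

## 4 The testing algorithm Test-Modular

A *hypothesis* consists of:

- a core function $g$ and subgroups $N\le K\le G$;
- a set $V\subseteq[m]$ and a string $z^0\in\{0,1\}^m$;
- elements $u_b^0,u_b^1,v_b\in K$ for each $b\in[m]$.

The intended values are $z^0=z(y)$, $u^0_b=A_b(y)$ and $u^1_b=A_b(\bar y)$. The set $V$ is meant to contain the blocks whose exceptional bit can be read. For $b\notin V$, changing that bit from 0 to 1 should have almost the same effect as adding $v_b$. The set $\mathcal W$ of all hypotheses satisfies
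$$\log|\mathcal W|\le\log|\Gamma|+t\log(m+2)+(4m+1)\lambda+2\lambda^2+2m=\log|\Gamma|+O(m\lambda).$$

The subroutine **Decode** simulates a query to the exceptional bits and the hidden sum.

---

**Decode**$(x)$

**Input:** $x\in\{0,1\}^n$, together with the partition, $y$, strings $\sigma^1,\dots,\sigma^R\in\{0,1\}^m$, and a hypothesis.

1. For each $b\in[m]$ and $r\in[R]$, query $f$ at the string equal to $x$ on $I_b$ and to $y^{\sigma^r}$ elsewhere. Call the answer $F_{b,r}$. Repeat with $\bar x$ in place of $x$ to obtain $F'_{b,r}$.
2. Put $z^r=z^0\oplus\sigma^r$ and $w_{b,r}=\sum_{b'\ne b}u_{b'}^{\sigma^r_{b'}}$. Call $(\beta,u)\in\{0,1\}\times K$ *consistent for $b$* if, for all $r$,
$$F_{b,r}=g(z^r[b\leftarrow\beta],\ w_{b,r}+u),$$
$$F'_{b,r}=g(z^r[b\leftarrow1-\beta],\ w_{b,r}+u_b^0+u_b^1-u).$$
Let $(\beta_b,u_b)$ be the first consistent pair in a fixed order, or $(0,0)$ if there is none.
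3. Return $Z(x)\in\{0,1\}^m$ and $U(x)\in K$, where $Z(x)_b=\beta_b$ for $b\in V$, $Z(x)_b=0$ for $b\notin V$, and
$$U(x)=\sum_bu_b+\sum_{b\notin V}\beta_bv_b.$$

---

**Fig. 1.** The subroutine **Decode**.

To check that $U$ is a sum, we extend it to $\mathbb Z_q^n$. Given $o\in\{0,\dots,q-2\}^n$ and $p\in\mathbb Z_q^n=\{0,\dots,q-1\}^n$, define Boolean strings $p^{(1)},\dots,p^{(q-1)}$ by
$$p^{(r)}_i=1\iff\big((r+o_i)\bmod(q-1)\big)<p_i.$$
These strings add up to $p$. When $p$ and $o$ are independent and uniform, each $p^{(r)}$ is uniform in $\{0,1\}^n$. Put
$$\Phi(p)=\sum_{r=1}^{q-1}U(p^{(r)})+N\ \in\ K/N.$$

Finally, for $z^\circ\in\{0,1\}^m$ and $h\in N$, put
$$g^{z^\circ,h}(z,u)=g\Big(z',\ u+h-\sum_{b\notin V}z^\circ_bv_b\Big),$$
where $z'$ agrees with $z$ on $V$ and with $z^\circ$ elsewhere.

---

**Test-Modular**$(f,\Gamma,\epsilon)$

1. Choose a random partition $I_1,\dots,I_m$ and a random $y\in\{0,1\}^n$.
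2. Perform $P=\lceil(12/\delta)\ln(100|\mathcal W|)\rceil$ independent rounds. In each round, draw $\sigma^1,\dots,\sigma^R$, the offsets $o$, strings $x,x',x''\in\{0,1\}^n$, and $p,p'\in\mathbb Z_q^n$. For every hypothesis, draw $z^\circ\in\{0,1\}^m$ and $h\in N$, and use **Decode** to check:

   (a) $Z(x)\oplus Z(x')=Z(x\oplus x')$;

   (b) $Z(x)\wedge Z(x')=Z(x'')\oplus Z(x''\oplus(x\wedge x'))$;

   (c) $\Phi(p)+\Phi(p')=\Phi(p+p')$;

   (d) $U(x)+N=\Phi(p+x)-\Phi(p)$;

   (e) $f(x)=g^{z^\circ,h}(Z(x),U(x))$.

   The hypothesis *fails* the round if any check is violated.
3. Accept if and only if some hypothesis fails fewer than $\delta P/2$ rounds.

---

**Fig. 2.** The algorithm **Test-Modular**. Checks (a) and (b) are the usual dictatorship test [BGS98, PRS02].

### 4.1 Query Complexity of Test-Modular

The queries made by **Decode** do not depend on the hypothesis or on earlier answers. All hypotheses therefore share the same non-adaptive queries. A round queries $f(x)$ and decodes $5+4(q-1)\le5q$ strings, at $2mR$ queries each. The total is at most
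$$P(1+10qmR)=\tilde O\big(q^4\lambda^2M^4/\epsilon^3\big)\cdot\big(\log|\Gamma|+\lambda M^2\big).$$
Each decoded string is uniform and is independent of $y$, the partition and the $\sigma^r$. Since $y$ is uniform, each query is uniform. It remains to prove the two probability bounds in Theorem 2.

### 4.2 Sketch of completeness

Under the intended hypothesis, the true state of each block is consistent. By Theorem 3, every other consistent state is likely to behave almost identically. The error in $U(x)$ is then an approximate period, and Theorem 4 shows that it usually vanishes modulo $N$. So checks (a)–(d) usually see true variables and a true sum. Check (e) usually passes because the modifications in $g^{z^\circ,h}$ rarely change the value.

### 4.3 Sketch of soundness

Soundness uses no property of **Decode** except that it defines functions $Z$ and $U$. Checks (a)–(d) force $Z$ to be close to a list of variables and constants, and $U$ to be close to a sum modulo $N$. The random shift $h$ in check (e) erases the choice of coset representative. Averaging then gives a member of $\mathcal C(\Gamma)$ close to $f$.

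## 5 Conclusion and future directions

We have not optimized the polynomial. For fixed $q$, our bound in Theorem 1 is $\tilde O(s^{15}/\epsilon^3)$. The running time is linear in $n$ but exponential in $\mathrm{poly}(s,q,1/\epsilon)$, because all hypotheses are examined. It would be useful to identify subclasses for which this search can be made efficient.

Our argument also needs nontrivial $q$-th roots of unity to be noticeably far from 1. Can the dependence on $q$ be made polylogarithmic? Can threshold gates be allowed alongside modular gates?

## A Proofs of Theorems 3 and 4

### A.1 Sums with many nontrivial terms

**Lemma 1.** *Let $K\le G$ and $e_1,\dots,e_r\in K$. Suppose every nontrivial character $\chi$ of $K$ has $\chi(e_i)\ne1$ for at least $L/2-1$ indices $i$. Then for random $\sigma\in\{0,1\}^r$ and every $w\in K$,*
$$\frac1{2|K|}\le\Pr\Big[\sum_i\sigma_ie_i=w\Big]\le\frac3{2|K|}.$$

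*Proof.* If $\chi(e_i)\ne1$, then $|1+\chi(e_i)|/2\le\cos(\pi/q)\le e^{-4/q^2}$. Since $L/2-1\ge3q^2\lambda$, every nontrivial $\chi$ has $|\mathbb E\chi(\sum_i\sigma_ie_i)|\le e^{-12\lambda}$. By Fourier inversion, $|K|$ times the stated probability differs from 1 by at most $2^\lambda e^{-12\lambda}\le1/2$. ∎

The next lemma sets aside the variables of short linear combinations. This kind of regularization is standard for modular gates; see, for example, [CW09].

**Lemma 2.** *For $f$ as in (1), there is a set $J$ of size at most $M$, containing the variables among $\xi_1,\dots,\xi_t$, with the following property. Every nontrivial character $\chi$ of $K=\langle a_i:i\notin J\rangle$ has $\chi(a_i)\ne1$ for at least $L$ indices $i\notin J$.*

*Proof.* Start with the variables among the $\xi_j$. While some nontrivial character $\chi$ of the current $K$ violates the property, add to $J$ the fewer than $L$ indices with $\chi(a_i)\neq1$. The new $K$ lies in $\ker\chi$, so its size has at least halved. There are thus at most $\lambda$ steps. ∎

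### A.2 Proof of Theorem 3

Take $J$ from Lemma 2. Two elements of $J$ share a block with probability at most $M^2/(2m)=1/2048$. If none do, define $g$ by taking $c_0=a_0$, $c_b=a_{j(b)}$ for $b\in B$, and $c_b=0$ otherwise. For each variable among the $\xi_j$, let $\zeta_j$ be the coordinate of its block, and leave constants unchanged. This proves item 1. Item 2 follows from Lemma 1, because $A(x)$ is independent of the variables in $J$.

For item 3, put
$$\Delta_b=A_b(\bar y)-A_b(y)=\sum_{i\in I_b\setminus J}(1-2y_i)a_i.$$
Fix a nontrivial character $\chi$ of $K$. We claim that, except with probability $2^{-L}$, at least $L/2$ blocks $b\notin B$ have $\chi(\Delta_b)\ne1$.

Choose $L$ indices $i\notin J$ with $\chi(a_i)\neq1$. Condition on $y$ and on the blocks of all other indices, and place the chosen indices one at a time. Call a block *live* if it is outside $B$ and $\chi$ is not 1 on the part of $\Delta_b$ contributed so far. Each placement changes the number of live blocks by at most one. If at least $2L$ blocks are initially live, the claim is immediate.

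Otherwise there are never more than $3L$ live blocks. Call a placement *bad* if it goes to a live block or a block in $B$. Given the past, this has probability at most $(3L+M)/m\le1/256$. Every other placement creates a live block. The probability of at least $L/4$ bad placements is at most $2^L256^{-L/4}=2^{-L}$. With fewer bad placements, at least $3L/4-L/4=L/2$ blocks are live at the end. This proves the claim.

The claim holds for all nontrivial characters at once, except with probability $2^{\lambda-L}\le2^{-31}$. Assume this, and fix $b$. The bits $z_{b'}(y^\sigma)=y_{j(b')}\oplus\sigma_{b'}$ for $b'\in B\setminus\{b\}$ are independent and uniform. Conditioned on them, the sum in item 3 is a constant in $K$ plus
$$\sum_{b'\notin B\cup\{b\}}\sigma_{b'}\Delta_{b'}.$$
Lemma 1 applies to this sum and gives item 3. The total failure probability is below $0.01$. ∎

### A.3 Proof of Theorem 4

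For each $z$, expand $(-1)^{g(z,w)}=\sum_\chi\hat g_z(\chi)\chi(w)$ over the characters of $K$. By Parseval's identity, $\mu(\chi)=\mathbb E_z|\hat g_z(\chi)|^2$ is a probability distribution, and
$$\|v\|=\tfrac14\,\mathbb E_{\chi\sim\mu}|1-\chi(v)|^2.\tag{2}$$
Draw $\chi_1,\dots,\chi_T$ independently from $\mu$, and let $N=\bigcap_r\ker\chi_r$.

If $\chi(v)\ne1$, then $|1-\chi(v)|\ge2\sin(\pi/q)\ge4/q$. So (2) gives $\Pr_{\chi\sim\mu}[\chi(v)\ne1]\le q^2\|v\|/4$. A union bound over the $T$ characters proves item 1.

For item 2, draw one more character $\chi_{T+1}$ from $\mu$. Let $\pi_r$ be the probability that $\chi_r$ is outside the group generated by $\chi_1,\dots,\chi_{r-1}$. The sequence $\pi_r$ is nonincreasing. The generated group can grow at most $\lambda$ times, so $\sum_r\pi_r\le\lambda$, and hence $\pi_{T+1}\le\lambda/T$.

The quantity $\mathbb E_{h\in N}|1-\chi(h)|^2$ is 0 if $\chi$ is trivial on $N$, and 2 otherwise. Every character generated by $\chi_1,\dots,\chi_T$ is trivial on $N$. By (2), $\mathbb E_N\mathbb E_{h\in N}\|h\|\le\pi_{T+1}/2\le\lambda/(2T)$. ∎

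## B Completeness of the test

**Theorem 5.** *If $f\in\mathcal C(\Gamma)$, then **Test-Modular** accepts with probability at least $0.98$.*

*Proof.* Fix a partition and a string $y$ for which the conclusions of Theorem 3 hold, and use its notation. We construct a hypothesis that fails a round with probability at most $\delta/4$.

Take $g$ and $K$ from Theorem 3. Set $z^0=z(y)$, $u_b^0=A_b(y)$ and $u_b^1=A_b(\bar y)$. For each $b$, define a pseudometric on $\{0,1\}\times K$ by
$$D_b\big((\beta,u),(\beta',u')\big)=\Pr_{z,\ w\in K}\big[g(z[b\leftarrow\beta],w+u)\ne g(z[b\leftarrow\beta'],w+u')\big].$$
It is unchanged when the same element of $K$ is added to $u$ and $u'$.

Choose $v_b$ to minimize $D_b((1,0),(0,v_b))$, and let $V$ consist of the blocks for which the minimum exceeds $\rho$. For $b\notin B$ the minimum is 0, and we choose $v_b=0$. In particular $V\subseteq B$. For now, draw $N$ at random from the distribution of Theorem 4.

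The answers that **Decode** is meant to approximate are
$$Z^*(x)_b=\begin{cases}z_b(x)&b\in V,\\0&b\notin V,\end{cases}\qquad U^*(x)=A(x)+\sum_{b\notin V}z_b(x)v_b.$$
Each coordinate of $Z^*$ is zero or a variable, and $U^*$ is a $K$-sum.

**Lemma 3.** *For every fixed $x$, we have $Z(x)=Z^*(x)$ and $U(x)-U^*(x)\in N$, except with probability at most $\delta/(40q)$ over $\sigma^1,\dots,\sigma^R$ and $N$.*

*Proof.* Fix $b$. Put $(\beta,u)=(z_b(x),A_b(x))$ and $c=u_b^0+u_b^1$. Since $A_b(x)+A_b(\bar x)=c$, item 1 of Theorem 3 shows that $(\beta,u)$ is consistent for $b$. Here we use that $g$ ignores the bits of blocks outside $B$.

Call $(\beta',u')$ *near* if
$$D_b((\beta,u),(\beta',u'))\le\rho\quad\text{and}\quad D_b((1-\beta,c-u),(1-\beta',c-u'))\le\rho.\tag{3}$$
By item 3 of Theorem 3, each $\sigma^r$ refutes a given pair that is not near with probability at least $\rho/2$. So all the selected pairs $(\beta_b,u_b)$ are near, except with probability at most
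$$m2^{\lambda+1}e^{-\rho R/2}\le\delta/(80q).$$
Assume that they are all near.

Define the error of block $b$ by $e_b=u_b-u$ if $b\in V$, and by $e_b=(u_b+\beta_bv_b)-(u+\beta v_b)$ otherwise. There are two cases.

- **$\beta_b=\beta$.** Here $e_b=u_b-u$. The two quantities in (3) are the probabilities that a shift by $e_b$ changes $g$, conditioned on the two values of bit $b$. Their average is $\|e_b\|$, so $\|e_b\|\le\rho$.
- **$\beta_b\ne\beta$.** The first inequality in (3) implies $b\notin V$. Hence $(1,w)$ is within distance $\rho$ of $(0,w+v_b)$ for every $w\in K$. Apply this to whichever of $(\beta,u)$ and $(\beta_b,u_b)$ has first coordinate 1. The triangle inequality gives $D_b((0,0),(0,e_b))\le2\rho$. Two more applications give $D_b((1,0),(1,e_b))\le4\rho$. Averaging, $\|e_b\|\le3\rho$.

The second case cannot occur for $b\in V$, so $Z(x)=Z^*(x)$. Also, $e=U(x)-U^*(x)=\sum_be_b$ satisfies $\|e\|\le3m\rho$.

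**Decode** does not use $N$, so $e$ is independent of $N$. By Theorem 4, $e\notin N$ with probability at most $3Tq^2m\rho/4\le\delta/(80q)$. Adding the two failure probabilities proves the lemma. ∎

**Lemma 4.** *Over random $N$, $x$, $z^\circ$ and $h\in N$,*
$$\Pr\big[f(x)\ne g^{z^\circ,h}(Z^*(x),U^*(x))\big]\le\delta/8.$$

*Proof.* Start from the pair $(z,w)=(z(x),A(x))$, on which $g$ equals $f(x)$. For each $b\notin V$ in turn, replace the current pair by
$$\big(z[b\leftarrow z_b^\circ],\ w+(z_b-z^\circ_b)v_b\big).$$
Finally add $h$ to the second component. The value of $g$ on the resulting pair is $g^{z^\circ,h}(Z^*(x),U^*(x))$.

Suppose first that the initial pair is uniform in $\{0,1\}^m\times K$. Then every intermediate pair is uniform and independent of the randomness not yet used. By the choice of $v_b$, each replacement changes $g$ with probability at most $\rho$. By Theorem 4, the last step changes $g$ with probability at most $\lambda/(2T)$.

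Coordinates outside $B$ have no effect in this process. By item 2 of Theorem 3, the probability for the actual initial pair is therefore at most
$$\tfrac32\big(m\rho+\lambda/(2T)\big)\le\delta/16+\delta/16.\qquad∎$$

A round decodes at most $5q$ strings, chosen independently of $N$ and the $\sigma^r$. By Lemma 3, except with probability $\delta/8$, all of them satisfy $Z=Z^*$ and $U\equiv U^*\pmod N$. In that event checks (a)–(d) hold. For (c) and (d), write $U^*(x)=\sum_ix_i\alpha_i$. Then $\Phi$ agrees at the relevant points with the homomorphism $p\mapsto\sum_ip_i\alpha_i+N$.

In the same event, $U(x)+h$ and $U^*(x)+h$ have the same distribution over $h\in N$. By Lemma 4, the probability that the event occurs and check (e) fails is at most $\delta/8$.

The failure probability, averaged over $N$, is thus at most $\delta/4$. Fix an $N$ that achieves this bound. By a Chernoff bound, the resulting hypothesis fails at least $\delta P/2$ rounds with probability at most $e^{-\delta P/12}\le0.01$. Adding the failure probability of Theorem 3 proves Theorem 5. ∎

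## C Soundness of the test

**Theorem 6.** *If $f$ is $\epsilon$-far from $\mathcal C(\Gamma)$, then **Test-Modular** accepts with probability at most $0.01$.*

*Proof.* Fix any partition and any $y$. By Lemma 5 below, every hypothesis fails each round with probability at least $\delta$. For a fixed hypothesis, the rounds are independent. So it fails fewer than $\delta P/2$ rounds with probability at most $e^{-\delta P/8}\le1/(100|\mathcal W|)$. A union bound over $\mathcal W$ proves the theorem. ∎

**Lemma 5.** *Fix the partition, $y$, a hypothesis, $\sigma^1,\dots,\sigma^R$ and $o$. If the hypothesis fails with probability less than $\delta$ over the remaining choices in a round, then $f$ is $8\delta$-close to $\mathcal C(\Gamma)$.*

*Proof.* With these choices fixed, $Z$, $U$ and $\Phi$ are deterministic functions.

By check (a) and Fact 2, $Z$ is $2\delta$-close to a linear map $\tilde Z:GF(2)^n\to GF(2)^m$. Suppose some coordinate of $\tilde Z$ is the parity of a set $S$ with $|S|\ge2$. For $\tilde Z$, the two sides of check (b) differ in that coordinate by
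$$\sum_{i,j\in S,\ i\ne j}x_ix'_j\pmod 2.$$
This is a nonzero bilinear form, so it equals 1 with probability at least $1/4$. The four arguments of $Z$ in check (b) are each uniform. Hence $Z$ violates (b) with probability at least $1/4-8\delta>\delta$, a contradiction. Every coordinate of $\tilde Z$ is therefore zero or a variable.

By check (c) and Fact 2, $\Phi$ is $2\delta$-close to a homomorphism $\Lambda:\mathbb Z_q^n\to K/N$. Both $p$ and $p+x$ are uniform, so check (d) gives
$$\Pr_x[U(x)+N\ne\Lambda(x)]\le5\delta.$$
Choose $\alpha_i\in K$ to represent the value of $\Lambda$ on the $i$-th unit vector, and put $\tilde A(x)=\sum_ix_i\alpha_i$. Then $\tilde A(x)+N=\Lambda(x)$ for all Boolean $x$.

Thus, for all but a $7\delta$ fraction of $x$, we have $Z(x)=\tilde Z(x)$ and $U(x)-\tilde A(x)\in N$. For each such $x$, the elements $U(x)+h$ and $\tilde A(x)+h$ are identically distributed over $h\in N$. Check (e) now implies
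$$\Pr_{x,z^\circ,h}\big[f(x)\ne g^{z^\circ,h}(\tilde Z(x),\tilde A(x))\big]\le8\delta.$$
Fix $z^\circ$ and $h$ for which the probability over $x$ is at most $8\delta$. By Fact 1, the function $x\mapsto g^{z^\circ,h}(\tilde Z(x),\tilde A(x))$ belongs to $\mathcal C(\Gamma)$. ∎

Since $8\delta<\epsilon$, Lemma 5 gives the failure probability used above. Theorems 5 and 6, together with Section 4.1, prove Theorem 2.

## D Proofs of the applications

Suppose $\mathcal C(\Gamma)\subseteq\mathcal C$, and every member of $\mathcal C$ is $\eta$-close to $\mathcal C(\Gamma)$. Let $Q$ be the number of queries in Theorem 2. If $Q\eta\le0.1$, then the same algorithm tests $\mathcal C$. Soundness follows from the inclusion. For completeness, each query is uniform, so with probability at least $0.9$ no query distinguishes $f\in\mathcal C$ from its approximator. The algorithm then accepts with probability at least $0.88$.

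*Proof of Theorem 1.* Let $\ell=\lceil\log(s/\eta)\rceil$, $t=s\ell$ and $k=s$. A *skeleton* is a $q$-circuit of size at most $s$ and depth at most $d$ on $t$ Boolean inputs, with an additional input $u\in\mathbb Z_q^s$. If its $r$-th gate is modular, then $u_r$ is added to that gate's count. Let $\Gamma$ be the set of functions computed by skeletons.

A gate is specified by its type, its accepting set, and the multiplicity of each possible incoming wire. Multiplicities matter only modulo $q$ for a modular gate, and only through being zero or nonzero for the others. Thus $\log|\Gamma|=O(s(s+t)\log q+sq)$.

Every function in $\mathcal C(\Gamma)$ has a $q$-circuit of size at most $s$ and depth at most $d$. Indeed, each coordinate of $a_0+\sum_ix_ia_i$ is realized by parallel wires from the variables and the constant 1.

Conversely, take such a circuit. Consider an AND or OR gate that reads more than $\ell$ distinct variables directly. These literals force its value to a fixed constant except with probability at most $2^{-\ell}$. Making all such gates constant changes the function on at most an $\eta$ fraction of inputs. The remaining AND and OR gates read at most $t$ variables in total. The direct contribution of the variables to each modular gate is an affine form modulo $q$. So the modified function belongs to $\mathcal C(\Gamma)$.

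Here $Q=\mathrm{poly}(s,q,1/\epsilon,\log(1/\eta))$. Taking $\eta=(\epsilon/(sq))^C$ for a sufficiently large absolute constant $C$ gives $Q\eta\le0.1$ and $Q=\mathrm{poly}(s,q,1/\epsilon)$. ∎

*Proof of Corollary 1.* In all cases take $t=0$.

For item 1, use one linear form for each node or leaf that reads the input, and let $\Gamma$ range over the possible structures and accepting sets. Then $k\le s$ and $\log|\Gamma|=\mathrm{poly}(s,q)$.

For item 2, the output and the $2s$ inputs to the AND gates are each an affine form in $x$ plus a sum of earlier AND gates. Thus $k=2s+1$ and $\log|\Gamma|=O(s^2)$. In both items 1 and 2, the class equals $\mathcal C(\Gamma)$.

For items 3 and 4, each term is zero or the indicator of an affine subspace. Replace terms of codimension greater than $\ell=\lceil\log(s/\eta)\rceil$ by zero. This changes at most an $\eta$ fraction of the values. Every term is now a product of exactly $\ell$ affine forms, some possibly constant. Take $k=s\ell$, and let $\Gamma$ contain just the corresponding OR, or XOR, of $s$ products. Choose $\eta$ as in the proof of Theorem 1. ∎

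**A lower bound.** The following argument uses limited independence, as in [CGM11]. Fix $q$, take $d=s$ and $\epsilon=1/4$, and let $n\ge\ell=\lceil3\log s\rceil$.

There are $2^{O(s^2)}$ functions of $\ell$ variables with size-$s$ $q$-circuits. By a Chernoff bound and a union bound, a random function of the first $\ell$ variables is $1/4$-far from all of them with probability $1-o(1)$. It is then also far from size-$s$ circuits on $n$ variables, since the other variables can be fixed to their best values.

On the other hand, one output bit of a random univariate polynomial of degree less than $r$ over $GF(2^\ell)$ is an $r$-wise independent function. Horner's rule computes it with $O(r\ell^2)$ gates. For a suitable $r=\Omega(s/\log^2s)$, it therefore always belongs to the class. An algorithm making at most $r$ queries sees the same distribution of answers in the two cases. Hence every tester, even an adaptive one, needs $\Omega(s/\log^2s)$ queries.
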